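# Facility Location with Travel and Waiting Times: The Equilibria of Kohlberg's Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Kohlberg's two-stage location game. Here $k$ facilities choose points on a line segment, and each client then minimizes a weighted sum of travel distance and waiting time. Peters, Schröder and Vermeulen (2018) found subgame perfect equilibria for four and six facilities. They conjectured that equilibria exist for every even $k$ if waiting time has enough weight, and for no odd $k\ge3$. We prove both parts. For every even $k\ge4$ we determine the unique equilibrium and the exact weight from which it exists, which is $1-(12+o(1))/k^3$. Existence extends to all client densities that are bounded away from zero. Finally, we construct $17/16$-approximate equilibria for all $k\ge4$ and all weights. The previous factor was $1.08$ and relied on an unproven assumption.

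## 1 Introduction

The theory of spatial competition starts with Hotelling (1929), whose shops choose locations on a street and are visited by the clients closest to them. This game is well understood. With uniformly distributed clients it has an equilibrium for every number of shops except three (Eaton and Lipsey 1975).

Real clients also avoid queues. Kohlberg (1983) therefore let each client minimize travel time plus waiting time, where the waiting time at a facility grows with its load. The clients now play a game of their own, and moving one facility can change the load of all others. Kohlberg claimed that this destroys every equilibrium with more than two facilities. Peters, Schröder and Vermeulen (2018) disproved the claim for linear waiting times and conjectured that existence depends on the parity of the number of facilities.

In this paper, we prove their conjecture and describe all equilibria of the linear model.

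**Related Work.** Peters, Schröder and Vermeulen (2018) derive existence conditions for four and six facilities. Feldotto et al. (2019) express equilibria through systems of equations and study approximate equilibria. Under a technical assumption they obtain the factor $1.08$ with placements that put facilities in pairs. We know of no existence result for general even $k$ and no nonexistence result for general odd $k$.

Clients who ignore congestion appear in Voronoi games (Dürr and Thang 2007) and in the position games of Frongillo et al. (2026). Anshelevich, Lin and Prisament (2026) study synergies between facilities. Krogmann et al. (2021) consider load balancing clients on graphs.

The argument for our Lemma 2 comes from Krogmann, Lenzner and Skopalik (2023), who analyze a graph model with clients that minimize their total waiting time. They bound the gain of a deviating facility without computing the new client equilibrium. Instead, they compare it with a simpler *proxy* behavior, and they control the effect of a move by considering the set of all facilities that lose load. They mention the conjecture on Kohlberg's model but do not study it.

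**Our Contribution.** Let $\alpha\in(0,1)$ be the weight of the waiting time.

- For odd $k\ge3$ there is no equilibrium for any $\alpha$ (Theorem 1).
- For even $k\ge4$ an equilibrium exists exactly if $\alpha$ is at least an explicit threshold $\alpha_k<1$, and it is unique (Theorem 2).
- For even $k$ and $\alpha$ close to $1$, equilibria also exist for non-uniform clients (Theorem 3).
- For all $k\ge4$ and all $\alpha$ there is a $17/16$-approximate equilibrium (Theorem 4).

We transfer the load-loss argument of Krogmann, Lenzner and Skopalik to the line. We also use a proxy, which pretends that a client who is indifferent between two neighboring facilities always lies between them. This makes the client stage linear. The proxy is not exact, but for the relevant moves its error has a known sign, and for the critical move the resulting bound is tight.

## 2 Model and Preliminaries

A unit mass of clients is spread uniformly over $[0,1]$. Each of $k$ facility agents selects a location. We write a *placement profile* $\mathbf s$ in sorted order $s_1\le\dots\le s_k$ and call the index of a facility its *rank*. The *load* $\ell_j$ is the mass of clients that patronize facility $j$, and every facility maximizes its load.

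A client at $y$ pays $(1-\alpha)|y-s_j|+\alpha\ell_j$ at facility $j$. We divide by $\alpha$ and use the cost
$$\ell_j+\varepsilon|y-s_j|,\qquad \varepsilon=\frac{1-\alpha}{\alpha}.$$
In a *client equilibrium*, clients use only facilities of minimum cost. We denote this minimum by $C(y)$. The function $C$ is $\varepsilon$-Lipschitz.

Equilibrium loads are unique, as we recall below. We therefore call a profile a *subgame perfect equilibrium (SPE)* if no facility can increase its load by moving. It is a *$\beta$-approximate SPE* if no facility can increase its load by a factor of more than $\beta$. Primes always refer to the situation after a move.

We use the sequences
$$U_0=0,\quad U_1=1,\quad U_{j+1}=(2+2\varepsilon)U_j-U_{j-1},\qquad K_j=\frac{U_{j+1}}{U_j}-1 .$$
The sequence $U$ is increasing and convex, and $K_j>2\varepsilon$. Since $U_j^2-U_{j-1}U_{j+1}=1$, the numbers $K_j$ strictly decrease in $j$. The recursion $1+K_{j+1}=2+2\varepsilon-1/(1+K_j)$ shows that $K_j$ increases in $\varepsilon$ and tends to $1/j$ as $\varepsilon\to0$.

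## 3 Client Equilibria

Define the nondecreasing functions $h_j(t)=|t-s_j|-|t-s_{j+1}|$ for $1\le j<k$. The following description of the client stage goes back to Kohlberg (1983). We include a proof for completeness.

**Lemma 1.** *With $t_0=0$ and $t_k=1$, the system*
$$t_{j+1}-2t_j+t_{j-1}=\varepsilon h_j(t_j)\qquad(1\le j<k)\tag{1}$$
*has a unique solution. It is strictly increasing and depends continuously on $\mathbf s$. Assigning $[t_{j-1},t_j]$ to facility $j$ is a client equilibrium, and all client equilibria have the same loads.*

*Proof.* System (1) describes the stationary points of the strictly convex, coercive function $\frac12\sum_j(t_j-t_{j-1})^2+\varepsilon\sum_j\int_0^{t_j}h_j$. So it has exactly one solution. With $\ell_j=t_j-t_{j-1}$ it reads $\ell_{j+1}-\ell_j=\varepsilon h_j(t_j)$.

Suppose that $a,\dots,b$ is a maximal block of indices with $\ell_j\le0$. If $a>1$, then $h_{a-1}(t_{a-1})<0$, so $t_{a-1}<s_a$. If $b<k$, then $t_b>s_b$ likewise. At least one of these cases applies, and in the other the weak inequality holds. Hence $t_b>t_{a-1}$, a contradiction. The solution thus lies in $[0,1]^{k-1}$, and continuity follows from compactness and uniqueness.

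The cost at facility $j$ minus the cost at facility $j+1$ is nondecreasing in $y$ and vanishes at $t_j$. So the assignment is an equilibrium.

Given two equilibria, let $W$ be the set of facilities whose load is larger in the second. Every client who uses $W$ in the second equilibrium uses only $W$ in the first. Hence $W$ is empty. ∎

We call the points $t_j$ *borders*. The next proof adapts the argument for Lemma 4 of Krogmann, Lenzner and Skopalik (2023). Conditions of the kind in part (b) also occur in the earlier work on Kohlberg's model.

**Lemma 2.** *Let facility $i$ move to $z$ and obtain the load $\lambda$.*

*(a) If $\lambda>\ell_i$, then some other facility loses load and has a former client $y$ with $\lambda+\varepsilon|y-z|<C(y)$. In particular, $\lambda<C(z)$.*

*(b) If $s_i\notin[t_{i-1},t_i]$ and $z$ is the endpoint of this interval closest to $s_i$, then $\lambda>\ell_i$.*

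*Proof.* (a) The set $L$ of facilities that lose load is nonempty, so some client $y$ leaves $L$. Her former facility now costs less than $C(y)$. Every facility outside $L$, other than $i$, costs at least $C(y)$. So she goes to $i$ and pays less than $C(y)$. Then $\lambda<C(y)-\varepsilon|y-z|\le C(z)$.

(b) Suppose $\lambda\le\ell_i$, and let $W$ be the set of facilities that gain load. A former client $y$ of a facility outside $W$ can stay and pay at most $C(y)$, while facilities in $W$ cost more. So $W$ gains no client and is empty. Thus all loads are unchanged. But then $i$ is the unique cheapest facility on a neighborhood of $[t_{i-1},t_i]$, which gives $\lambda>\ell_i$. ∎

To compare two profiles, put $e_j=t'_j-t_j$ and $g_j=h'_j(t'_j)-h_j(t_j)$. Then $e_0=e_k=0$, and (1) gives
$$e_{j+1}-2e_j+e_{j-1}=\varepsilon g_j.\tag{2}$$

**Lemma 3.** *(a) If $h'_j(t_j)\ge h_j(t_j)$ for every $j$ with $e_j>0$, then $e_j\le0$ for all $j$. The same holds with all inequalities reversed.*

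*(b) Let $r\ge1$ and $\delta\ge0$. If $s'_j=s_j$ for $j\le r$ and $s_j-\delta\le s'_j\le s_j$ for $j>r$, then $\ell'_r\le\ell_r+\varepsilon\delta$.*

*Proof.* (a) Otherwise, take the last index at which $e$ attains its positive maximum. There the left side of (2) is negative and $g_j\ge0$.

(b) Suppose $e_r-e_{r-1}>\varepsilon\delta$. For $j<r$ we have $h'_j=h_j$, so $g_j$ is zero or has the sign of $e_j$. By (2), $e_1\le0$ would imply $e_r-e_{r-1}\le0$. Hence $e_1>0$, and then $e_r>0$.

Assume $e_r,\dots,e_J>0$ for some $J<k$. We have
$$\sum_{j=r}^Jh_j(t_j)=|t_r-s_r|+\sum_{j=r+1}^J\big(|t_j-s_j|-|t_{j-1}-s_j|\big)-|t_J-s_{J+1}|.$$
Each middle term is nonincreasing in $s_j$. Replacing $\mathbf s$ by $\mathbf s'$ therefore lowers the sum by at most $\delta$, and then replacing $t_j$ by $t'_j$ does not lower it. Summing (2) gives $e_{J+1}-e_J\ge e_r-e_{r-1}-\varepsilon\delta>0$. By induction $e_k>0$, a contradiction. ∎

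Our *proxy* replaces $h_j(t)$ by $2t-s_j-s_{j+1}$. The two agree on $[s_j,s_{j+1}]$. Outside this interval $h_j$ is constant on each side, so
$$h_j(t)>2t-s_j-s_{j+1}\ \text{ if }t<s_j,\qquad h_j(t)<2t-s_j-s_{j+1}\ \text{ if }t>s_{j+1}.\tag{3}$$
The resulting linear inequalities can be summed in closed form.

**Lemma 4.** *If $d_k=0$ and $(2+2\varepsilon)d_j-d_{j-1}-d_{j+1}\ge\varepsilon f_j$ for $r<j<k$, then*
$$U_{k-r}\,d_{r+1}-U_{k-r-1}\,d_r\ \ge\ \varepsilon\sum_{j=r+1}^{k-1}U_{k-j}f_j .$$
*The conclusion is strict if one of the assumed inequalities is.*

*Proof.* Multiply the $j$-th inequality by $U_{k-j}$ and add. The left side telescopes by the recursion for $U$. ∎

## 4 Subgame Perfect Equilibria

By Lemma 2(b), every SPE satisfies $s_j\le t_j\le s_{j+1}$ for $1\le j<k$. We first show that facilities are drawn to the inner ends of their intervals.

**Lemma 5.** *In an SPE, let $i<k$ satisfy $s_i<t_i$ and $s_j=t_j$ for all $j<i$. Then $2i\ge k+1$. If also $s_{i+1}=t_i$, then $2i>k+1$.*

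*Proof.* Move facility $i$ to the right by $w>0$, where $w$ is smaller than $t_i-s_i$ and than every load. At the old borders, this lowers $h_i$ and, if $i>1$, also $h_{i-1}$ by $w$. By Lemma 3(a), all $e_j$ are nonnegative. The move is not improving, so $e_i\le e_{i-1}$.

*The right side.* By (3), we have $g_i\le2e_i-w$ and $g_j\le2e_j$ for $j>i$. Lemma 4 gives $(1+K_{k-i})e_i-e_{i-1}\ge\varepsilon w$, and hence
$$K_{k-i}\,e_i\ge\varepsilon w .$$
In particular $e_{i-1}\ge e_i>0$, so $i>1$. If $s_{i+1}=t_i$, then $t'_i>s_{i+1}$, and the displayed inequality is strict by (3).

*The left side.* For $j<i-1$ we have $g_j\ge0$, so $e_0\le\dots\le e_{i-1}$. By (2), it follows that $g_{i-1}\le0$. Since $h'_{i-1}$ has slope $2$ on $[t_{i-1},t_{i-1}+w]$, this forces $e_{i-1}\le w/2$. By the choice of $w$, the proxy is therefore exact at all new borders with $j<i$. Thus $e_j=e_1U_j$ for $j<i$, and $(1+K_{i-1})e_{i-1}-e_i=\varepsilon w$. Hence
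$$K_{i-1}\,e_{i-1}\le\varepsilon w .$$

Together these give $K_{i-1}\le K_{k-i}$, that is, $i-1\ge k-i$. Both inequalities are strict if $s_{i+1}=t_i$. ∎

**Theorem 1.** *For odd $k\ge3$ and every $\alpha\in(0,1)$ there is no SPE.*

*Proof.* For any $k$, Lemma 5 and its mirror image show that an SPE satisfies
$$s_j=t_j\ \text{ for }j<\tfrac{k+1}2,\qquad s_j=t_{j-1}\ \text{ for }j>\tfrac{k+1}2.\tag{4}$$
Let $i=(k+1)/2$. Since $s_{i+1}=t_i$, the second part of Lemma 5 gives $s_i=t_i$. Its mirror image gives $s_i=t_{i-1}$. This contradicts $\ell_i>0$. ∎

For the rest of this section, let $k=2m\ge4$. Equations (1) and (4) give $\ell_{j+1}=\alpha\ell_j$ for $j<m$, the mirrored relations on the right, and $\ell_m=\ell_{m+1}$. So the only candidate for an SPE is the profile $\mathbf s^*$ with
$$s_j=1-s_{k+1-j}=\frac{1-\alpha^j}{2(1-\alpha^m)}\qquad(1\le j\le m).$$
It satisfies (4), and $C(y)=\ell_m+\varepsilon|y-t_m|$ with $t_m=1/2$.

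**Theorem 2.** *For $k=2m\ge4$, an SPE exists if and only if*
$$K_m+2(1-\alpha)\le\frac1{m-1}.\tag{$\star$}$$
*In this case $\mathbf s^*$ is the unique SPE profile. Condition $(\star)$ is equivalent to $\alpha\ge\alpha_k$ for a number $\alpha_k\in(0,1)$ with $1-\alpha_k=(12+o(1))/k^3$.*

For example, $\alpha_4=2/\sqrt5$ and $\alpha_6\approx0.968$. The main step of the proof concerns moves away from the center.

**Lemma 6.** *If $(\star)$ holds, then no facility $i\le m$ improves on $\mathbf s^*$ by moving left.*

*Proof.* Let $i$ move to $z=t_r-w\in[t_{r-1},t_r]$, where $r\le i$. Then $s'_r=z$ and $s'_j=s_{j-1}$ for $r<j\le i$, and the other locations are unchanged. We still have $s'_j\le t_j\le s'_{j+1}$ for all $j$. Therefore
$$h'_j(t_j)-h_j(t_j)=f_j:=(s_j-s'_j)+(s_{j+1}-s'_{j+1})\ge0 .$$
By Lemma 3(a), all $d_j:=t_j-t'_j$ are nonnegative. Put $D=d_r-d_{r-1}$. The mover obtains the load $\ell_r-D$, so we must show
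$$D\ge S:=\ell_r-\ell_i=\varepsilon(t_i-t_r).$$

For $j<r$ we have $t'_j\le s'_j$. So $g_j=0$ for $j<r-1$, and $g_{r-1}=w$ if $r>1$. By (2),
$$d_j=j(D+\varepsilon w)\ \text{ for }j<r,\qquad d_r=rD+\varepsilon(r-1)w.\tag{5}$$
For $j\ge r$ we use the proxy. Since $t'_j\le s'_{j+1}$, (2) and (3) give
$$(2+2\varepsilon)d_j-d_{j-1}-d_{j+1}\ge\varepsilon f_j,\tag{6}$$
with equality if $t'_j\ge s'_j$.

*Case $r=i$.* Here $f_i=w$ and $f_j=0$ for $j>i$. Lemma 4 gives $D+K_{k-i}d_i\ge\varepsilon w$. With (5), this becomes
$$(1+iK_{k-i})\,D\ge\varepsilon w\big(1-(i-1)K_{k-i}\big).$$
The right side is nonnegative because $K_{k-i}\le K_m\le1/(m-1)$. So $D\ge0=S$.

*Case $r<i$.* At border $r$ we use the exact values $h'_r(t'_r)=|w-d_r|-d_r$ and $h_r(t_r)=-\ell_{r+1}$. Then (2) reads
$$d_{r+1}=(1+\varepsilon)d_r+D-\varepsilon|w-d_r|-\varepsilon\ell_{r+1}.\tag{7}$$
Let $\psi_j=U_{k-j}/U_{k-r}$ and $c_r=1-\psi_{r+1}$. We apply Lemma 4 to (6) for $j>r$ and substitute (7). As $s_j-s'_j=\ell_j$ for $r<j\le i$, we obtain
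$$D+(c_r+\varepsilon)d_r-\varepsilon|w-d_r|\ \ge\ \varepsilon\sum_{j=r+1}^i\ell_j(\psi_{j-1}+\psi_j).\tag{8}$$

By convexity, $\psi_{j-1}+\psi_j\ge2-c_r(2j-2r-1)$. These lower bounds decrease in $j$ and have the average $2-c_r(i-r)$. The loads $\ell_j$ decrease as well. By Chebyshev's sum inequality, the right side of (8) is at least $S\,(2-c_r(m-r))$.

Let $\rho_r=r/(1-\varepsilon(r-1))$, which is positive because $2\varepsilon<K_m\le1/(m-1)$. We claim that
$$c_r(m-r)+\rho_r(c_r+\varepsilon)\le1\qquad(1\le r\le m-1).\tag{9}$$
The numbers $c_r=K_{k-r-1}/(1+K_{k-r-1})$, $\rho_r$ and $\rho_r-r$ all increase in $r$. Hence so does the left side of (9). For $r=m-1$, multiplying by $(1+K_m)/\rho_{m-1}$ and rearranging turns (9) into
$$(1+\varepsilon)K_m+\varepsilon\le\frac{1+\varepsilon}{m-1}-\varepsilon .$$
This is equivalent to $(\star)$, since $\varepsilon/(1+\varepsilon)=1-\alpha$. The claim follows.

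From (5) and $w\le d_r+|w-d_r|$ we get $d_r\le\rho_r(D+\varepsilon|w-d_r|)$. By (9), we have $\rho_r(c_r+\varepsilon)\le1$. So the left side of (8) is at most $D\,(1+\rho_r(c_r+\varepsilon))$. Again by (9), the right side is at least $S\,(1+\rho_r(c_r+\varepsilon))$. Thus $D\ge S$. ∎

For a central facility these estimates are tight.

**Lemma 7.** *If $(\star)$ fails, then facility $m$ can improve on $\mathbf s^*$.*

*Proof.* We use the notation of Lemma 6 with $i=m$. We specify $r$, $w$, $D$ and $d_m$. We define $d_j$ by (5) for $j\le r$ and by $d_j=d_mU_{k-j}/U_m$ for $j>m$.

Suppose that all $d_j$ are nonnegative and that $d_m\le t_m-s'_m\le\ell_m$. Then $t_j-d_j\in[s'_j,s'_{j+1}]$ for $j\ge m$, so the proxy is exact there. Hence the points $t_j-d_j$ solve (1) for the new profile, provided that
$$(1+K_m)d_m-d_{m-1}=\varepsilon f_m\tag{10}$$
and, if $r=m-1$, that (7) holds. By Lemma 1, they are then the new borders.

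*Case $K_m>1/(m-1)$.* Take $r=m$, any $0<w<\ell_m$, and
$$D=\varepsilon w\,\frac{1-(m-1)K_m}{1+mK_m}<0 .$$
Then $D+\varepsilon w>0$, and (5) gives $d_m=\varepsilon w(2m-1)/(1+mK_m)$. This satisfies (10), and $0<d_m\le w$ because $K_m>2\varepsilon$. The mover obtains $\ell_m-D>\ell_m$.

*Case $K_m\le1/(m-1)$.* Take $r=m-1$, and write $c=c_r$ and $\rho=\rho_r$. From $2\varepsilon(m-1)<1$ we get $0<\rho<1/\varepsilon$. Put
$$D=\frac{\varepsilon\ell_m(2-c)}{1+\rho(c+\varepsilon)},\qquad w=\rho D,\qquad d_m=\frac{w+\varepsilon\ell_m}{1+K_m}.$$
Then (5) gives $d_r=w$. Equation (10) holds by definition, and (7) holds because $1-c=1/(1+K_m)$. As (9) fails for $r=m-1$, we have $0<D<\varepsilon\ell_m$. Hence $w<\ell_m$ and $d_m<\ell_m$. The mover obtains $\ell_{m-1}-D=(1+\varepsilon)\ell_m-D>\ell_m$. ∎

*Proof of Theorem 2.* Only $\mathbf s^*$ can be an SPE, and $(\star)$ is necessary by Lemma 7. Assume $(\star)$, and let facility $i$ move to $z$. By symmetry, let $z\le t_m$.

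- If $i\le m$ and $z<s_i$, Lemma 6 applies.
- If $i\le m$ and $z\ge s_i$, then $C(z)\le\ell_i$, and Lemma 2(a) applies.
- Let $i>m$. If facility $m$ moved to $z$ instead, it would obtain at most $\ell_m$. Moving facility $i$ to $t_m$ afterwards produces the profile in question. This shifts only locations of higher rank than $z$, each to the left by at most $s_i-t_m$. By Lemma 3(b), the load at $z$ is at most $\ell_m+\varepsilon(s_i-t_m)=\ell_i$.

So $\mathbf s^*$ is an SPE.

The left side of $(\star)$ decreases continuously from $\infty$ to $1/m$ as $\alpha$ goes from $0$ to $1$. This defines $\alpha_k$. Multiplying the recursion for $U$ by $j$ and summing over $j\le m$ gives
$$K_m=\frac1m+\frac{2\varepsilon}{m}\sum_{j=1}^m j\,\frac{U_j}{U_m}.$$
At $\alpha=\alpha_k$, convexity and $K_m\le1/(m-1)$ give $\frac{j-1}{m-1}\le U_j/U_m\le\frac jm$. So equality in $(\star)$ means $\frac1{m(m-1)}=2\varepsilon\,(m/3+O(1))$. Hence $\varepsilon$, and with it $1-\alpha_k$, equals $(12+o(1))/k^3$. ∎

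The existence proof hardly uses that clients are uniform.

**Theorem 3.** *For every even $k\ge4$ there is an $\varepsilon_k>0$ with the following property. If the client density is at least $\delta>0$ on $[0,1]$ and $\varepsilon\le\delta\varepsilon_k$, then an SPE exists.*

*Proof.* Shrink the segment by the factor $\delta$. The density becomes at least $1$, and $\varepsilon$ is replaced by $\varepsilon/\delta\le\varepsilon_k$. Let $F$ be the distribution function and $u_j=F(t_j)$. Lemmas 1–3 hold with the same proofs if we write $u$ in place of $t$ on the left side of (1) and put $e_j=u'_j-u_j$.

The map $\mathbf s\mapsto(t_1,\dots,t_m,t_m,\dots,t_{k-1})$ is a continuous self-map of the compact convex set of sorted profiles. By Brouwer's theorem it has a fixed point. This profile satisfies (4), and hence $C(y)=\ell_m+\varepsilon|y-t_m|$.

We repeat the proof of Lemma 6 with $d_j=u_j-u'_j$, so that $0\le t_j-t'_j\le d_j$. Then (5) and the inequality (6) remain valid. In (7) and (8), each load $\ell_j$ is replaced by the length $t_j-t_{j-1}$. Equation (7) holds with "$\le$", because $|w-x|-x$ is nonincreasing in $x$. This still yields (8).

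The lengths need not decrease, so we replace Chebyshev's inequality by $\psi_{j-1}+\psi_j\ge2-c_r(2m-2r-1)$. The proof then goes through if $K_m\le1/(m-1)$ and
$$c_r(2m-2r-1)+\rho_r(c_r+\varepsilon)\le1\qquad(1\le r<m).$$
As $\varepsilon\to0$, we have $K_m\to1/m$, and the left side above tends to $\frac{2m-r-1}{2m-r}<1$. So both conditions hold if $\varepsilon_k$ is small enough. The three cases in the proof of Theorem 2, applied to the instance and to its mirror image, finish the argument. ∎

## 5 Approximation of SPE

We return to uniform clients. Exact equilibria exist only for a narrow range of weights, but good approximate ones exist for all weights.

**Theorem 4.** *For every $k\ge4$ and every $\alpha\in(0,1)$ there is a $17/16$-approximate SPE.*

Let $p=(1+\alpha)/2$ and $H=(1+\varepsilon)p=1+\varepsilon/2$. Scaling distances and loads by the same factor does not change the game. We therefore use a segment of length $k-4+4p$ with density $1$.

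Divide it into intervals of lengths $p,p,1,\dots,1,p,p$. Place facilities $1$ and $2$ at $t_1$, and facilities $k-1$ and $k$ at $t_{k-1}$. Place every other facility at the midpoint of its interval. For $2\le j\le k-2$, the client at $t_j$ pays $H$ at both adjacent facilities. So these intervals form the client equilibrium. For $\alpha=0$ the profile is one of the equilibria of Eaton and Lipsey (1975).

Consider a facility $i$ with load $\ell\in\{p,1\}$. By continuity it has a best response $z$, and we assume that its new load $\lambda$ exceeds $\ell$. By symmetry, let $z>s_i$ and $2\le i\le k-1$.

**Lemma 8.** *We have $s_r\le z<s_{r+1}$ for some $r$ with $i\le r\le k-2$, and all $e_j$ are nonnegative.*

*Proof.* Suppose $z\ge s_k$. The client $y$ from Lemma 2(a) satisfies $\lambda+\varepsilon|y-z|<p+\varepsilon|y-s_k|$. As $\lambda>p$, this forces $z>s_k$ and $y>s_k$. So facility $k$ loses load. But the mover's interval is the last one and starts left of $s_k$. By (1), facility $k$ then has load at least $\lambda>p$, a contradiction.

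So the mover has a rank $r$ as claimed. We check the condition $h'_j(t_j)\le h_j(t_j)$ of Lemma 3(a) at the borders where $h_j$ changes.

- For $j=i-1$ it follows from $t_{i-1}\le s_i\le s'_i$.
- For $i\le j<r$ we have $t_j\le s'_j$ and $\ell_j\le\ell_{j+1}$, so $h'_j(t_j)\le0\le h_j(t_j)$.
- For $j=r$ it is needed only if $t'_r<t_r$. Since $z$ is a best response, Lemma 2(b) then gives $s_r\le z\le t'_r<t_r$, which implies it. ∎

Next we bound the cost at both ends of the mover's new interval. Let $\gamma=\min\{1/2,\,2\varepsilon\}$.

**Lemma 9.** $C'(t'_r)\le H-(\varepsilon+\gamma)e_r$.

*Proof.* For $j>r$ we have $g_j\ge0$. So $e_r,\dots,e_k$ is convex and, since $e_k=0$, nonincreasing.

We first show $t'_r\le s_{r+1}$. Otherwise $\ell'_{r+1}\ge\lambda>p$ by (1). Since $\ell'_{r+1}=\ell_{r+1}-(e_r-e_{r+1})$, this requires $r<k-2$ and $e_r-e_{r+1}<1-p$. Moreover $e_r>1/2$, so $e_{r+1}>\alpha/2$ and $g_{r+1}\ge\alpha$. Now (2) gives $e_r-e_{r+1}\ge\varepsilon\alpha=2(1-p)$, a contradiction.

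For $r<j\le k-2$ we thus have $e_j\le e_r\le1/2$. So the proxy is exact there, and $g_j=2e_j$.

We prove $e_j-e_{j+1}\ge\gamma e_j$ for $j=k-2,\dots,r$. For $j=k-2$ it holds because the last two facilities have equal loads, so $e_{k-1}=e_{k-2}/2$. If it holds for some $j>r$, then (2) gives $e_{j-1}-e_j\ge(\gamma+2\varepsilon)e_j$. Hence
$$e_{j-1}-e_j\ge\frac{\gamma+2\varepsilon}{1+\gamma+2\varepsilon}\,e_{j-1}\ge\gamma e_{j-1},$$
where we used $\gamma(\gamma+2\varepsilon)\le2\varepsilon$.

The lemma follows from $C'(t'_r)=H-(e_r-e_{r+1})-\varepsilon e_r$. ∎

**Lemma 10.** *With $b=t'_{r-1}-t_r+\ell$ we have $C'(t'_{r-1})\le(2+\varepsilon)\ell-H+(1+\varepsilon)b$.*

*Proof.* First let $i\ge3$. Then $\ell=1$ and $b=e_{r-1}$, and the claimed bound is $H+(1+\varepsilon)b$. The facility of rank $r-1$ has load at most $\ell_{r-1}+b$. It is located at $s_{r-1}$ if $r=i$ and at $s_r$ otherwise. In both cases $\ell_{r-1}+\varepsilon|t_{r-1}-s'_{r-1}|=H$, which gives the bound.

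Now let $i=2$, so that the claimed bound is $p+(1+\varepsilon)b$. Put $b_j=t'_j-t_{j+1}+p$. We show for $1\le j\le r-1$ that
$$\ell'_{j+1}\ge p\quad\Longrightarrow\quad C'(t'_j)\le p+(1+\varepsilon)b_j .$$
The case $j=r-1$ is the lemma. For $j=1$ we have $b_1=e_1\ge0$, and the conclusion holds with equality. For $j\ge2$ we have $\ell'_j=1+b_j-b_{j-1}$ and $t'_j-s'_j=b_j-\alpha/2$.

If $b_j\ge\alpha/2$, then $C'(t'_j)=p+(1+\varepsilon)b_j-b_{j-1}$, so we need $b_{j-1}\ge0$. If $b_{j-1}<0$, then $\ell'_j>1$. Induction gives $\ell'_j\le C'(t'_{j-1})<p$, a contradiction.

If $b_j<\alpha/2$, then the facility of rank $j$ lies to the right of its interval. So $\ell'_j\ge\ell'_{j+1}\ge p$ and $C'(t'_j)=C'(t'_{j-1})-\varepsilon\ell'_j$. By induction,
$$C'(t'_j)\le p+(1+\varepsilon)b_j+(1+\varepsilon)-(1+2\varepsilon)\ell'_j .$$
This suffices because $(1+2\varepsilon)p=H+\varepsilon p\ge1+\varepsilon$. ∎

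*Proof of Theorem 4.* The gain of the mover is $x=\lambda-\ell=e_r-b$. The clients at the two ends of its interval together pay at least $(2+\varepsilon)\lambda$. Lemmas 9 and 10 therefore give $(2+\varepsilon)x\le(1+\varepsilon)b-(\varepsilon+\gamma)e_r$, that is,
$$(3+2\varepsilon)\,x\le(1-\gamma)\,e_r .$$
Since $\lambda\le C'(t'_r)$ and $H\le(1+\varepsilon)\ell$, Lemma 9 also gives $x\le\varepsilon\ell-(\varepsilon+\gamma)e_r$. Eliminating $e_r$ yields
$$\frac x\ell\le\frac{\varepsilon(1-\gamma)}{1-\gamma+(3+2\varepsilon)(\varepsilon+\gamma)} .$$
For $\gamma=1/2$ the right side is $\varepsilon/(4(1+\varepsilon)^2)\le1/16$. For $\gamma=2\varepsilon$ it is $\varepsilon(1-2\varepsilon)/(1+7\varepsilon+6\varepsilon^2)$. This is below $1/16$ because $38\varepsilon^2-9\varepsilon+1>0$. ∎

## 6 Conclusion

We have determined all subgame perfect equilibria of Kohlberg's model with linear waiting times and at least three facilities. This confirms the conjecture of Peters, Schröder and Vermeulen. An equilibrium requires an even number of facilities and a weight of order at most $1/k^3$ on travel distance. For at least four facilities and any weight, there is a placement in which no facility can gain more than $6.25\%$.

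We do not know whether $17/16$ is the best possible factor. It also remains open to characterize the equilibria for nonlinear waiting times, and for non-uniform clients when travel distance has substantial weight.
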